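\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\mbP}{\mathbf{P}}
\newcommand{\mbE}{\mathbf{E}}
\newcommand{\qk}{\bm{q}^{(k)}}
\newcommand{\qbar}{\bar{\bm{q}}^{(k)}}
\newcommand{\ak}{\bm{\alpha}^{(k)}}
\newcommand{\Gk}{\bm{G}^{(k)}}

\title{A generating function approach to the truncation of branching processes
with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Galton--Watson process with countably many types can be approximated by a
$k$-type process in which every child of type larger than $k$ receives a new
random type. Braunsteins, Decrouez and Hautphenne gave conditions under which
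the extinction probabilities of these approximations converge to the global
extinction probabilities. We give a short proof of their theorem in its full
generality. The embedded processes and the extinction--explosion dichotomy of
the original argument are replaced by a comparison of minimal fixed points and
one application of Jensen's inequality. The proof also yields an error bound.

\medskip
\noindent\emph{Keywords:} multitype branching process, extinction probability,
truncation, generating function.

\noindent\emph{MSC:} 60J80, 65H10.
\end{abstract}

\section{Introduction}

In a multitype Galton--Watson branching process, individuals reproduce
independently, each according to a law determined by its type; see Harris
\cite{Har63} and Athreya and Ney \cite{AN72} for the classical theory. When
there are finitely many types, the extinction probabilities form the minimal
solution of a finite system of equations, and can be computed by iteration.

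With countably many types the system is infinite, and extinction has more than
one meaning. The population may become empty (\emph{global extinction}, with
probability vector $\bm q$), or it may only be that each type eventually
disappears (\emph{partial extinction}, with probability vector
$\tilde{\bm q}$). What a truncation to the first $k$ types approximates depends
on how the remaining types are treated. Hautphenne, Latouche and Nguyen
\cite{HLN13} made them immortal to approximate $\bm q$, and sterile to
approximate $\tilde{\bm q}$; we write $\qk$ and $\tilde{\bm q}^{(k)}$ for the
two resulting vectors. Braunsteins, Decrouez and Hautphenne \cite{BDH19}
instead replaced them by types drawn from a distribution $\ak$ on
$\{1,\dots,k\}$. Their main theorem \cite[Theorem 1]{BDH19} gives conditions
under which the resulting extinction probability vectors $\qbar$ converge to
$\bm q$.

The proof in \cite{BDH19}, the only earlier one we know of, is pathwise. It
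constructs a \emph{seed process}, which is a branching process in a varying
environment subject to catastrophes, and shows by a theorem of Jagers
\cite{Jag92} that this process either dies out or tends to infinity. It then
bounds $\ak\qbar$ away from $1$ in two separate cases. The harder case requires
a second embedded process and stochastic comparisons with two further branching
processes.

Here we prove the same theorem (Theorem \ref{main}) by working with one family
of vectors. Let $\qk(t)$ be the minimal solution of the first $k$ extinction
equations when all the other unknowns are set equal to $t$. The argument rests
on two observations.
\begin{itemize}
\item[\emph{(a)}] If $q_j\geq\beta>0$ for all $j>k$, then on $[0,\beta]$ the
function $q_i^{(k)}(\cdot)$ lies between $q_i^{(k)}$ and $q_i$, so it is nearly
constant there when $k$ is large. Jensen's inequality carries this over to
$[0,t]$ for any fixed $t<1$. Hence $q_i^{(k)}(t)\to q_i$.
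\item[\emph{(b)}] If $\ak\qk(t)\leq t$, then $\qk\leq\qbar\leq\qk(t)$.
\end{itemize}
Apart from the trivial case $q_i=1$, the hypotheses of the theorem and
\emph{(a)} show that the condition in \emph{(b)} holds for some $t<1$ and all
large $k$, and the theorem follows. No coupling, embedded process or dichotomy
theorem is needed, and the two cases of the theorem are treated together. We
also avoid the convergence of $\tilde{\bm q}^{(k)}$ to $\tilde{\bm q}$, which is
used in \cite{BDH19} and was later found to require additional hypotheses
\cite[Section 2 and Appendix A]{BH19}.

Several ingredients come from earlier work. Lemma \ref{minimal} is classical,
and Lemma \ref{immortal} is \cite[Lemma 3.1]{HLN13}; we include their short
proofs. The aim of keeping $\ak\qbar$ away from $1$ is taken from \cite{BDH19}.
The function $q_i^{(k)}(\cdot)$ is, up to an additive constant, the generating
function of the number of seeds in that paper. For lower Hessenberg processes
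it is the function $g_{i\to k}$ with which Braunsteins and Hautphenne
\cite{BH19} describe the set of fixed points. Observation \emph{(a)} is a
quantitative relative of a lemma of Moyal \cite[Lemma 3.3]{Moy62}: for an
irreducible process with $\inf_jq_j>0$, no solution of the extinction equations
other than $\bm q$ is bounded away from $1$. Bertacchi and Zucca \cite{BZ24}
extended that lemma to reducible processes by a martingale argument. Our
contribution is to obtain \emph{(a)} directly from Jensen's inequality, and to
reduce the theorem to it through \emph{(b)}.

Section \ref{prelim} fixes the notation, and Section \ref{finite} defines and
compares the finite-type approximations. The main theorem is proved in
Section \ref{conv}. In Section \ref{error} we read off from the proof an error
bound and a weaker sufficient condition.

\section{Preliminaries}\label{prelim}

Let $\mathcal S=\{1,2,\dots\}$ be the set of types. With probability
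$p_i(\bm r)$, a parent of type $i$ has $r_j$ children of type $j$ for each
$j\in\mathcal S$, where $\bm r$ ranges over the vectors of non-negative
integers with finite sum. No moment condition is imposed. The progeny
generating function is given by
\[
G_i(\bm s)=\sum_{\bm r}p_i(\bm r)\prod_{j\in\mathcal S}s_j^{r_j},
\qquad i\in\mathcal S,\quad \bm s\in[0,1]^{\mathcal S},
\]
with $0^0=1$. We write $\bm Z_n=(Z_{n,j})_{j\in\mathcal S}$ for the population
in generation $n$, and $\mbP_i$, $\mbE_i$ for probability and expectation when
the process starts from one individual of type $i$. Inequalities and limits of
vectors are understood entry by entry.

The global and partial extinction probabilities are
\[
q_i=\mbP_i(\bm Z_n=\bm 0\text{ for some }n),\qquad
\tilde q_i=\mbP_i\Big(\lim_{n\to\infty}Z_{n,j}=0\text{ for every }j\Big).
\]
Clearly $\bm q\leq\tilde{\bm q}$, and conditioning on the first generation
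gives $\bm q=\bm G(\bm q)$.

Draw an edge from $j$ to $\ell$ if $\mbP_j(Z_{1,\ell}>0)>0$. A \emph{path} is a
directed path in this graph, and the process is \emph{irreducible} if there is
a path from every type to every type. If there is an edge from $j$ to $\ell$
and $q_\ell<1$, then $q_j=G_j(\bm q)\leq\mbE_j\big(q_\ell^{Z_{1,\ell}}\big)<1$.
By induction along a path,
\begin{equation}\label{path}
\text{if $q_i<1$ and there is a path from $j$ to $i$, then $q_j<1$.}
\end{equation}

All our comparisons are instances of the following standard fact.

\begin{lemma}\label{minimal}
Let $\bm F:[0,1]^k\to[0,1]^k$ be continuous and non-decreasing. Then the
iterates $\bm F^n(\bm 0)$ increase to a fixed point $\bm x$ of $\bm F$, and
$\bm x\leq\bm s$ whenever $\bm F(\bm s)\leq\bm s$.
\end{lemma}

\begin{proof}
Since $\bm 0\leq\bm F(\bm 0)$, the iterates increase, and their limit is a fixed
point by continuity. If $\bm F(\bm s)\leq\bm s$, then
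$\bm F^n(\bm 0)\leq\bm F^n(\bm s)\leq\bm s$ for all $n$.
\end{proof}

We call $\bm x$ the \emph{minimal fixed point} of $\bm F$. When $\bm F$ is the
progeny generating function of a $k$-type process, the entries of
$\bm F^n(\bm 0)$ are the probabilities that generation $n$ is empty, so $\bm x$
is the extinction probability vector.

\section{Finite-type approximations as minimal fixed points}\label{finite}

For $k\geq1$, $\bm s\in[0,1]^k$ and $t\in[0,1]$, let $\Gk(\bm s,t)$ be the
vector with entries
\[
G_i^{(k)}(\bm s,t)=G_i(s_1,\dots,s_k,t,t,\dots),\qquad 1\leq i\leq k.
\]
Each entry is a probability generating function in $k+1$ variables, and is
therefore continuous and non-decreasing.

Let $\ak$ be a probability distribution on $\{1,\dots,k\}$, and write
$\ak\bm s=\sum_{j=1}^k\alpha_j^{(k)}s_j$. In the \emph{truncated and augmented
process} of \cite{BDH19}, every child of type larger than $k$ is given, at
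birth and independently of everything else, a new type with distribution $\ak$.
This is a $k$-type process with progeny generating function
$\bm s\mapsto\Gk(\bm s,\ak\bm s)$. Its extinction probability vector $\qbar$ is
thus the minimal fixed point of that map. (In \cite{BDH19}, $\qbar$ is also
given entries for $i>k$. These have no effect on its pointwise limit.)

We compare $\qbar$ with the vectors obtained by holding the last argument of
$\Gk$ fixed.

\begin{definition}
For $t\in[0,1]$, let $\qk(t)$ be the minimal fixed point of
$\bm s\mapsto\Gk(\bm s,t)$, and let $\qk=\qk(0)$.
\end{definition}

One may think of $\qk(t)$ as the extinction probability vector when each child
of type larger than $k$ is made sterile with probability $t$, and immortal
otherwise.

\begin{lemma}\label{compare}
Let $k\geq1$ and $t\in[0,1]$.
\begin{itemize}
\item[(i)] We have $\qk\leq\qk(t)$ and $\qk\leq\qbar$.
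\item[(ii)] If $\ak\qk(t)\leq t$, then $\qbar\leq\qk(t)$.
\item[(iii)] If $t\leq q_j$ for all $j>k$, then $q_i^{(k)}(t)\leq q_i$ for all
$i\leq k$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part follows from Lemma \ref{minimal} and the monotonicity of $\bm G$. For
\emph{(i)}, both $\bm s=\qk(t)$ and $\bm s=\qbar$ satisfy
$\Gk(\bm s,0)\leq\bm s$. For \emph{(ii)}, $\bm s=\qk(t)$ satisfies
$\Gk(\bm s,\ak\bm s)\leq\Gk(\bm s,t)=\bm s$. For \emph{(iii)},
$\bm s=(q_1,\dots,q_k)$ satisfies $G_i^{(k)}(\bm s,t)\leq G_i(\bm q)=q_i$ for
all $i\leq k$.
\end{proof}

\begin{lemma}[\cite{HLN13}]\label{immortal}
For every $i\in\mathcal S$, $q_i^{(k)}$ increases to $q_i$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Iterate $\Gk(\cdot,0)$ $n$ times, starting from $\bm 0$. By induction on $n$,
conditioning on the first generation, the $i$th entry of the result is the
$\mbP_i$-probability that $\bm Z_n=\bm 0$ and no type larger than $k$ appears.
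Hence $q_i^{(k)}$ is the probability of dying out without producing a type
larger than $k$. A population that dies out contains finitely many individuals
in all, so these events increase to the global extinction event as
$k\to\infty$.
\end{proof}

\section{Convergence of $\{\bar{\bm q}^{(k)}\}$ to $\bm q$}\label{conv}

We work under the two assumptions of \cite{BDH19}. The first keeps part of the
replacement distribution on a fixed finite set of types.

\begin{assumption}\label{mass}
For some integers $N_1,N_2\geq1$ and some $a>0$, the inequality
$\sum_{j=1}^{\min\{N_1,k\}}\alpha_j^{(k)}\geq a$ holds for every $k\geq N_2$.
\end{assumption}

\begin{assumption}\label{lower}
$\liminf_{j\to\infty}q_j>0$.
\end{assumption}

\subsection{A guiding example}

The following example, which is not used in the proof, shows what to expect of
$\qk(t)$. Take a single-type Galton--Watson process with progeny generating
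function $g$, and let the type record the generation, so that
$G_j(\bm s)=g(s_{j+1})$. Then $q_1^{(k)}(t)$ is the $k$th iterate of $g$ at
$t$. It is classical that, unless $g$ is the identity, these iterates converge
to the extinction probability for \emph{every} $t<1$, and not only for $t=0$
\cite[Chapter I]{AN72}. When $g$ is the identity, $q_1^{(k)}(t)=t$ for all $k$;
but then $\bm q=\bm 0$, and Assumption \ref{lower} fails.

\subsection{An interpolation inequality}

Under Assumption \ref{lower}, the convergence for every $t<1$ holds in general.
This is a consequence of the next lemma, since $\beta^\theta\to1$ as
$\theta\to0$.

\begin{lemma}\label{jensen}
Let $\beta\in(0,1)$ and $\theta\in(0,1]$, and suppose that $q_j\geq\beta$ for
all $j>k$. Then
\[
0\leq q_i^{(k)}(\beta^\theta)-q_i^{(k)}\leq\big(q_i-q_i^{(k)}\big)^\theta,
\qquad 1\leq i\leq k.
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{compare}\emph{(i)}. For the second, let
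$h_n(t)$ be the $i$th entry of the $n$th iterate of $\Gk(\cdot,t)$ at $\bm 0$.
It is obtained by composing power series with non-negative coefficients, so
$h_n(t)=\sum_{m\geq0}c_mt^m$, where $c_m\geq0$ and $\sum_mc_m=h_n(1)\leq1$. Let
$X$ be a random variable equal to $\beta^m$ with probability $c_m$ for each
$m\geq1$, and equal to $0$ otherwise. Since $x\mapsto x^\theta$ is concave,
Jensen's inequality gives
\[
h_n(\beta^\theta)-h_n(0)=\mbE(X^\theta)\leq(\mbE X)^\theta
=\big(h_n(\beta)-h_n(0)\big)^\theta.
\]
Now let $n\to\infty$, so that $h_n(t)\to q_i^{(k)}(t)$ for each $t$, and use the
bound $q_i^{(k)}(\beta)\leq q_i$ of Lemma \ref{compare}\emph{(iii)}.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}[Braunsteins, Decrouez and Hautphenne]\label{main}
Let Assumptions \ref{mass} and \ref{lower} hold, and let $i\in\mathcal S$.
Suppose that one of the following conditions is satisfied, with $N_1$ as in
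Assumption \ref{mass}:
\begin{itemize}
\item[(i)] every type $j\leq N_1$ has $\tilde q_j<1$;
\item[(ii)] every type $j\leq N_1$ has $\tilde q_j=1$ and a path to $i$.
\end{itemize}
Then $\bar q_i^{(k)}\to q_i$ as $k\to\infty$. For an irreducible process,
Assumptions \ref{mass} and \ref{lower} alone imply that $\bar q_i^{(k)}\to q_i$
for every $i\in\mathcal S$.
\end{theorem}

\begin{proof}
By Lemmas \ref{compare}\emph{(i)} and \ref{immortal},
$\liminf_k\bar q_i^{(k)}\geq q_i$. This settles the case $q_i=1$, so suppose
that $q_i<1$. Then
\[
\delta:=\min_{j\leq N_1}(1-q_j)>0.
\]
Indeed, under \emph{(i)} this follows from $\bm q\leq\tilde{\bm q}$, and under
\emph{(ii)} or irreducibility it follows from \eqref{path}.

Fix $\beta$ with $0<\beta<\liminf_jq_j$, and choose $\theta\in(0,1]$ so small
that $t:=\beta^\theta>1-a\delta$. Lemma \ref{jensen} applies for all large $k$,
and together with Lemma \ref{immortal} it gives
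\begin{equation}\label{limit}
\lim_{k\to\infty}q_j^{(k)}(t)=q_j\qquad\text{for every }j\in\mathcal S.
\end{equation}
By Assumption \ref{mass}, for $k\geq\max\{N_1,N_2\}$,
\[
1-\ak\qk(t)=\sum_{j=1}^k\alpha_j^{(k)}\big(1-q_j^{(k)}(t)\big)
\geq a\min_{j\leq N_1}\big(1-q_j^{(k)}(t)\big).
\]
By \eqref{limit}, the right-hand side tends to $a\delta>1-t$. Hence
$\ak\qk(t)\leq t$ for all large $k$, and Lemma \ref{compare}\emph{(ii)} yields
\[
\limsup_{k\to\infty}\bar q_i^{(k)}\leq\lim_{k\to\infty}q_i^{(k)}(t)=q_i.
\qedhere
\]
\end{proof}

\section{Error bounds and a relaxation of the hypotheses}\label{error}

Assumption \ref{mass} and conditions \emph{(i)} and \emph{(ii)} served only to
ensure that $\ak$ keeps some mass on a finite set of types from which global
survival is possible. We record the corresponding statement, together with the
estimate that the proof provides.

\begin{corollary}\label{rate}
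Suppose that $0<\beta<\liminf_jq_j$, and that for some finite set
$A\subset\mathcal S$,
\[
\gamma:=\liminf_{k\to\infty}\sum_{j\in A}\alpha_j^{(k)}(1-q_j)>0.
\]
Let $\theta\in(0,1]$ satisfy $\beta^\theta>1-\gamma$. Then there exists $K$ such
that, for all $k\geq K$ and all $i\leq k$,
\begin{equation}\label{bound}
q_i^{(k)}\leq\bar q_i^{(k)}\leq q_i^{(k)}+\big(q_i-q_i^{(k)}\big)^\theta,
\quad\text{and hence}\quad
\big|\bar q_i^{(k)}-q_i\big|\leq\big(q_i-q_i^{(k)}\big)^\theta.
\end{equation}
In particular, $\bar q_i^{(k)}\to q_i$ for every $i\in\mathcal S$.
\end{corollary}

\begin{proof}
Put $t=\beta^\theta$. Then \eqref{limit} holds as before, and since $A$ is
finite,
\[
\liminf_{k\to\infty}\big(1-\ak\qk(t)\big)
\geq\liminf_{k\to\infty}\sum_{j\in A}\alpha_j^{(k)}\big(1-q_j^{(k)}(t)\big)
=\gamma>1-t.
\]
By Lemma \ref{compare}, $\qk\leq\qbar\leq\qk(t)$ for all large $k$, and Lemma
\ref{jensen} gives the first part of \eqref{bound}. Writing
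$x=q_i-q_i^{(k)}\in[0,1]$, we obtain
$-x^\theta\leq-x\leq\bar q_i^{(k)}-q_i\leq x^\theta$, which is the second part.
The convergence follows from Lemma \ref{immortal}.
\end{proof}

Under these conditions, $\bar q_i^{(k)}$ therefore converges geometrically fast
whenever $q_i^{(k)}$ does. For replacement by type $1$ we may take $A=\{1\}$ and
$\gamma=1-q_1$. If moreover $q_1<\liminf_jq_j$, we may choose $\beta>q_1$ and
$\theta=1$. Then \eqref{bound} becomes $q_i^{(k)}\leq\bar q_i^{(k)}\leq q_i$, so
for large $k$ the approximation $\qbar$ is at least as accurate as $\qk$ in
every entry.

\end{document}
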